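# A short proof of Terng's twisted splitting and of its relation to the generalized sine-Gordon equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Terng constructed a splitting of a twisted loop algebra from commuting involutions. She showed that the generalized sine-Gordon equation (GSGE) is the first order system of one of the resulting hierarchies. We give short, self-contained proofs of both theorems. The splitting comes from decomposing a single vector in a finite-dimensional space, and the same argument gives a necessary and sufficient condition for it. The unknowns of the GSGE are then the first two Taylor coefficients of a negative loop, and its two equations are two blocks of a curvature matrix.

## 1. Statements and earlier work

The main result of [T1] has two parts, the splitting (Theorem 3.1 there) and the identification of the GSGE (Theorem 4.3 there). They are Theorems 1 and 2 below.

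### 1.1. The splitting

Let $G$ be a complex matrix Lie group, for instance any complex simple group. Let $\tau,\sigma_1,\sigma_2$ be commuting involutions of $G$, with $\tau$ antiholomorphic and $\sigma_1,\sigma_2$ holomorphic. Put $U=G^\tau$ and $K_i=U^{\sigma_i}$. Let $\mathfrak u=\mathfrak k_i\oplus\mathfrak p_i$ be the decomposition of the Lie algebra of $U$ into the $\pm1$ eigenspaces of $\sigma_i$. Terng's setting is

$$
\begin{gathered}
K_1\cap K_2=S_1\times S_2,\qquad K_1=S_1\times K_1',\qquad K_2=K_2'\times S_2,\\
S_2\subset K_1',\qquad S_1\subset K_2'.
\end{gathered}\tag{H}
$$

The two inclusions enter [T1] through the quotients $K_1'/S_2$ and $K_2'/S_1$, and are used in her proof. See also §4.3.

Let $\mathcal L$ be the Lie algebra of series $X=\sum X_j\lambda^j$ with $X_j\in\mathfrak k_1$ for even $j$ and $X_j\in\mathfrak p_1$ for odd $j$. One may take either smooth loops on a circle $|\lambda|=r>1$, or formal series with finitely many positive powers. The proofs cover both cases.

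Call $X$ *symmetric* if $X_{-j}=\sigma_2X_j$ for all $j$. For a smooth loop, $r^j\|X_j\|$ decreases rapidly as $|j|\to\infty$. So in both cases a symmetric series converges on $1/r\le|\lambda|\le r$. Define the subalgebras

$$
\begin{aligned}
\mathcal L_+&=\{X\in\mathcal L:\ X\text{ is symmetric and }X(1)\in\mathfrak k_2'\},\\
\mathcal L_-&=\{X\in\mathcal L:\ X_j=0\text{ for }j>0\text{, and }X_0\in\mathfrak k_1'\}.
\end{aligned}
$$

The corresponding groups consist of loops $f$ on $|\lambda|=r$ with $\tau f(\bar\lambda)=\sigma_1f(-\lambda)=f(\lambda)$, subject to the following conditions.

- A loop in $L_+$ extends holomorphically to $1/r<|\lambda|<r$, with boundary value $\sigma_2f(1/\lambda)$ on the inner circle, and $f(1)\in K_2'$.
- A loop in $L_-$ extends holomorphically to $r<|\lambda|\le\infty$, and $f(\infty)\in K_1'$.

The pair $(\mathcal L_+,\mathcal L_-)$ is a *splitting* if $\mathcal L=\mathcal L_+\oplus\mathcal L_-$ as vector spaces and $L_+\cap L_-=\{e\}$. We write $\pi_\pm$ for the projections.

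**Theorem 1.**

(a) *Let $\mathfrak k_1'\subset\mathfrak k_1$ and $\mathfrak k_2'\subset\mathfrak k_2$ be any subalgebras such that, as vector spaces,*

$$
\mathfrak k_1+\mathfrak k_2=\mathfrak k_1'\oplus\mathfrak k_2'. \tag{$*$}
$$

*Then $\mathcal L=\mathcal L_+\oplus\mathcal L_-$.*

(b) *Under* (H), *condition $(*)$ holds and $(\mathcal L_+,\mathcal L_-)$ is a splitting.*

### 1.2. The GSGE

On an open set $\mathcal O\subset\mathbb R^n$ put $\delta=\operatorname{diag}(dx_1,\dots,dx_n)$. The GSGE of Tenenblat and Terng [TT, T3] is the following system for smooth maps $A:\mathcal O\to O(n)$ and $F:\mathcal O\to\mathfrak{gl}(n,\mathbb R)$:

$$
\begin{gathered}
dw+w\wedge w=-\delta A^te_{11}\wedge A\delta,\qquad A^{-1}dA=\delta F^t-F\delta,\\
\text{where } w=\delta F-F^t\delta .
\end{gathered}\tag{GSGE}
$$

The diagonal of $F$ does not enter, so it may be set to zero. The second equation contains the usual formula $\partial_ja_{1i}=a_{1j}f_{ij}$ for $i\ne j$.

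The factor $\frac12$ printed in the first equation of [T1, (4.4)] is a misprint. That equation says that the metric $\sum a_{1i}^2dx_i^2$ has curvature $-1$, and it appears as above in [T2, §3].

Take $U=O(n,n)$ and $J=2e_{11}-I$. Let $\sigma_1$ and $\sigma_2$ be conjugation by $\operatorname{diag}(I,-I)$ and $\operatorname{diag}(I,J)$. Then (H) holds with

$$
S_1=O(n)\times1,\quad K_1'=1\times O(n),\quad K_2'=O(n,1)\times1,\quad S_2=1\times O(n-1).
$$

Write

$$
\langle Z\rangle=\begin{pmatrix}0&Z^t\\ Z&0\end{pmatrix},\qquad \Lambda=\tfrac12(\lambda I+\lambda^{-1}J).
$$

Thus $\mathfrak p_1$ consists of the real matrices $\langle Z\rangle$, and $\sigma_2\langle Z\rangle=\langle JZ\rangle$.

The hierarchy is generated by the elements $a_i\lambda^j+\sigma_2(a_i)\lambda^{-j}$, where $a_i=\frac12\langle e_{ii}\rangle$ and $j>0$ is odd. Let $V_1,\dots,V_n$ be the generators with $j=1$, and put

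$$
V=\sum V_i\,dx_i=\langle\Lambda\delta\rangle .
$$

The *twisted $\frac{O(n,n)}{O(n)\times O(n)}$-system* is the collection of these $n$ flows. In zero curvature form, it says that $\pi_+(MVM^{-1})$ is flat, where $M:\mathcal O\to L_-$ (see [T1, §4] and [MW, Definition 3.1]). Terng's explicit form of the system [T1, Example 4.2] is the flatness of

$$
\theta_{A,F}=\begin{pmatrix}w&\delta A^t\Lambda\\ \Lambda A\delta&0\end{pmatrix},\qquad w=\delta F-F^t\delta .
$$

**Theorem 2.** *The GSGE is the twisted $\frac{O(n,n)}{O(n)\times O(n)}$-system. More precisely:*

(a) *The forms $\pi_+(MVM^{-1})$, for smooth $M:\mathcal O\to L_-$, are exactly the forms $\theta_{A,F}$.*

(b) *The form $\theta_{A,F}$ is flat for all $\lambda\ne0$ if and only if $(A,F)$ solves the GSGE.*

### 1.3. Earlier proofs, and what is new

I know of two earlier treatments.

- **Terng [T1].** She proves the splitting by decomposing $\mathfrak k_1$ and $\mathfrak k_2$ into the pieces $\mathfrak s_1$, $\mathfrak s_2$, $\mathfrak k_1\cap\mathfrak p_2$ and $\mathfrak k_2\cap\mathfrak p_1$. She separates even from odd coefficients and solves four component equations for the constant terms. For the GSGE she describes the phase space, makes a gauge transformation, and uses maximal rank to produce $F$ (Proposition 4.1 there). She then compares the result with the Lax pair quoted from Ablowitz, Beals and Tenenblat [ABT].
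- **Ma and Wu [MW].** They quote the splitting and give a second proof of the identification (Example 3.3 there). It starts from the Bäcklund transformation of the GSGE and its linearization in [ABT], and then changes basis and coordinates.

There are two simplifications here.

1. The splitting is reduced to one application of $(*)$ to one vector. The four pieces, the separation by parity and the component equations are not needed. Condition $(*)$ is also necessary (§4.1), and the same argument gives Terng's other family of splittings (§4.2). I have not seen this criterion stated before.
2. The matrices $A$ and $F$ are read directly from $M$, before any equation is imposed. This removes the description of the phase space, the gauge transformation and the maximal rank argument. No Bäcklund theory and no quoted Lax pair are used.

Some ingredients are old. Symmetrizing the positive part of a loop is also Terng's first step, and related group factorizations are studied in [BD]. The matrix $\Lambda$ comes from the Bäcklund transformation (see [T2, §3]). The Lax pair $\theta_{A,F}$ is due to [ABT], and a direct curvature computation for its Lorentzian analogue is in [MW, Theorem 3.1].

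Sections 2 and 3 contain the complete proofs. The only outside facts they use are the theorems of Morera and Liouville.

## 2. Proof of Theorem 1

**(a)** Given $X\in\mathcal L$, put

$$
B=\sum_{j>0}\bigl(X_j\lambda^j+\sigma_2(X_j)\lambda^{-j}\bigr).
$$

Since $\sigma_2$ commutes with $\sigma_1$, this is a symmetric element of $\mathcal L$, and $B(1)\in\mathfrak k_2$. By $(*)$ we can write

$$
X_0+B(1)=u_1+u_2,\qquad u_i\in\mathfrak k_i'.
$$

Then

$$
c:=X_0-u_1=u_2-B(1)
$$

lies in both $\mathfrak k_1$ and $\mathfrak k_2$. So $B+c$ is a symmetric element of $\mathcal L$ with value $u_2$ at $1$. It therefore lies in $\mathcal L_+$. The remainder $X-B-c$ has no positive powers and has constant term $u_1$, so it lies in $\mathcal L_-$.

A symmetric series without positive powers is constant. Hence $\mathcal L_+\cap\mathcal L_-=\mathfrak k_1'\cap\mathfrak k_2'=0$.

**(b)** Let $k\in K_1'\cap K_2'$, and write $k=s_1s_2$ with $s_i\in S_i$. Then $s_1=ks_2^{-1}\in S_1\cap K_1'$ and $s_2=s_1^{-1}k\in S_2\cap K_2'$, so $k=e$. Also $\mathfrak k_1=\mathfrak s_1+\mathfrak k_1'$ and $\mathfrak k_2=\mathfrak k_2'+\mathfrak s_2$ both lie in $\mathfrak k_1'+\mathfrak k_2'$. This gives $(*)$.

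Finally, let $f\in L_+\cap L_-$. Its two extensions, together with $\sigma_2f(1/\lambda)$ on $|\lambda|\le1/r$, glue to a holomorphic matrix function on the Riemann sphere. So $f$ is constant, and its value lies in $K_1'\cap K_2'=\{e\}$. ∎

## 3. Proof of Theorem 2

**(a)** Let $M:\mathcal O\to L_-$. Then $g=M(\infty)$ takes values in $K_1'$, and the $\lambda^{-1}$ coefficient of $g^{-1}M$ takes values in $\mathfrak p_1$. So we may define $A$ and $F$ by

$$
M=g\bigl(I-2\lambda^{-1}\langle F\rangle+O(\lambda^{-2})\bigr),\qquad g=\operatorname{diag}(I,A).
$$

Every pair $(A,F)$ occurs, as $M=g\exp(-2\lambda^{-1}\langle F\rangle)$ shows. Since

$$
\langle\delta\rangle\langle F\rangle-\langle F\rangle\langle\delta\rangle=\operatorname{diag}(w,\ \delta F^t-F\delta),
$$

we get

$$
MVM^{-1}=\tfrac\lambda2\langle A\delta\rangle+\operatorname{diag}\bigl(w,\ A(\delta F^t-F\delta)A^t\bigr)+O(\lambda^{-1}). \tag{1}
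$$

Put $\theta=\theta_{A,F}$. By (1), $MVM^{-1}-\theta$ takes values in $\mathcal L_-$. The form $\theta$ is symmetric because $J\Lambda(1/\lambda)=\Lambda(\lambda)$. Its value at $1$ is in $\mathfrak k_2'=\mathfrak o(n,1)$ because $\Lambda(1)=e_{11}$. So $\theta$ takes values in $\mathcal L_+$, and $\theta=\pi_+(MVM^{-1})$.

**(b)** We use the identities

$$
\delta\wedge\delta=0,\qquad A^tA=I,\qquad \Lambda^2=e_{11}+\tfrac14(\lambda-\lambda^{-1})^2I.
$$

The lower right block of $d\theta+\theta\wedge\theta$ is $\Lambda A\delta\wedge\delta A^t\Lambda=0$. The upper left block is

$$
dw+w\wedge w+\delta A^t\Lambda^2\wedge A\delta=dw+w\wedge w+\delta A^te_{11}\wedge A\delta .
$$

Its vanishing is the first equation of the GSGE.

The upper right block is the transpose of the lower left block, which is

$$
\Lambda\,(dA\wedge\delta+A\delta\wedge w)=\Lambda A\,\gamma\wedge\delta,\qquad \gamma:=A^{-1}dA-\delta F^t+F\delta . \tag{2}
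$$

The matrix $\Lambda$ is invertible when $\lambda^4\neq1$. So (2) vanishes for all $\lambda$ exactly when $\gamma_{ij}\wedge dx_j=0$ for all $i,j$. Since $\gamma$ is skew, this condition also gives $\gamma_{ij}\wedge dx_i=0$, and so it is equivalent to $\gamma=0$. That is the second equation of the GSGE. ∎

## 4. Complements

Nothing from here on is needed for the two proofs above.

### 4.1. Condition $(*)$ is necessary

Suppose $\mathcal L=\mathcal L_+\oplus\mathcal L_-$. Constant loops show that $\mathfrak k_1'\cap\mathfrak k_2'=0$.

The linear map $\varphi(X)=X_0+B(1)$ equals $X(1)$ on $\mathcal L_+$ and $X_0$ on $\mathcal L_-$. So its image lies in $\mathfrak k_1'+\mathfrak k_2'$. Every element of $\mathfrak k_1+\mathfrak k_2$ has the form $y_0+y_1$ with $y_0\in\mathfrak k_1$ and $y_1\in\mathfrak k_2\cap\mathfrak p_1$, and this element equals $\varphi(y_0+\frac12\lambda y_1)$. Hence $(*)$ holds.

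### 4.2. The twisted $U$-hierarchy

Terng's other family has one involution $\sigma$, no parity condition on the coefficients, and a decomposition $\mathfrak u=\mathfrak b\oplus\mathfrak k$ with $\mathfrak k=\mathfrak u^\sigma$. In the proof of Theorem 1(a), read $\mathfrak u$ for $\mathfrak k_1$, $\mathfrak b$ for $\mathfrak k_1'$, and $\mathfrak k$ for both $\mathfrak k_2$ and $\mathfrak k_2'$. The proof then applies unchanged. So does the Liouville argument, since the two subgroups are assumed to meet trivially.

### 4.3. The inclusions in (H)

Without the inclusions, the assertion about groups can fail. Take $U=O(3,3)$ and $\sigma_2=\sigma_1$, so that $K_1=K_2=O(3)\times O(3)$. Let $S_1,S_2$ be the two factors, and put

$$
K_1'=\{((\det C)I,\,C)\},\qquad K_2'=\{(C,\,(\det C)I)\},\qquad C\in O(3).
$$

The three product decompositions hold, but the constant loop $-I$ lies in $L_+\cap L_-$.

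For simple $G$, the assertion about Lie algebras does not need the inclusions. We use the standard fact that the fixed algebra of an involution of a complex simple Lie algebra is reductive, with centre of dimension at most one [H, Ch. X, §5]. So one of the commuting ideals $\mathfrak s_i,\mathfrak k_i'$ is semisimple, and hence they are orthogonal for the Killing form of $\mathfrak u$. Thus $\mathfrak k_1'\cap\mathfrak k_2'$ is orthogonal to $\mathfrak s_1+\mathfrak s_2=\mathfrak k_1\cap\mathfrak k_2$, on which that form is nondegenerate. So $\mathfrak k_1'\cap\mathfrak k_2'=0$, and counting dimensions gives $(*)$.

### 4.4. An arbitrary constant term

Terng also writes the Lax form with an arbitrary $\mathfrak o(n)$-valued 1-form $w$. This gives no further solutions. Indeed, the vanishing of the left side of (2) gives $dx_i\wedge w_{ij}\wedge dx_j=0$. Since $w$ is skew, it follows that $w=\delta F-F^t\delta$ with $f_{ij}=w_{ij}(\partial_i)$.

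## Appendix. The flows as evolution equations

Terng takes two further facts from the general theory of splittings: the flows commute, and the $n$ flows of degree one together amount to the zero curvature equation. For completeness we check both for the GSGE hierarchy, by standard arguments of Adler–Kostant–Symes and Drinfeld–Sokolov type (see [DS]).

Here $L_-$ denotes the corresponding group of formal power series in $\lambda^{-1}$. Section 3 applies to it unchanged.

**Commutativity.** For a generator $V_\alpha$ of any degree, put $Q_\alpha=MV_\alpha M^{-1}$ and $Q_\alpha^\pm=\pi_\pm Q_\alpha$. Its flow on $L_-$ is $\partial_\alpha M=Q_\alpha^-M$. From $\partial_\beta Q_\alpha=[Q_\beta^-,Q_\alpha]$ and $[Q_\alpha,Q_\beta]=0$ we get

$$
([\partial_\beta,\partial_\alpha]M)M^{-1}
=\pi_-\bigl([Q_\beta^-,Q_\alpha]-[Q_\alpha^-,Q_\beta]+[Q_\alpha^-,Q_\beta^-]\bigr)
=\pi_-[Q_\alpha^+,Q_\beta^+]=0.
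$$

Along these flows the operators $\partial_\alpha+Q_\alpha^+=M(\partial_\alpha+V_\alpha)M^{-1}$ commute. These relations are the equations of the hierarchy.

**Evolution form.** Fix nonzero reals $c_1,\dots,c_n$ with distinct absolute values. Put

$$
\partial=\sum c_i\partial_i,\qquad a=\sum c_ia_i,\qquad V_a=\sum c_iV_i .
$$

A *Baker function* for $P:\mathcal O\to\mathcal L_+$ is a map $M:\mathcal O\to L_-$ with $\partial+P=M(\partial+V_a)M^{-1}$. This implies $P=\pi_+(MV_aM^{-1})$. The flows of degree one, as defined in [T1, §2], are

$$
[\,\partial+P,\ \partial_i+\pi_+(MV_iM^{-1})\,]=0,\qquad 1\le i\le n. \tag{3}
$$

**Proposition.** *Locally, $P$ has a Baker function and satisfies* (3) *if and only if $P=\theta_{A,F}(\partial)$ for a solution $(A,F)$ of the GSGE.*

*Proof.* The matrix $a$ has distinct eigenvalues, with eigenvectors $(e_i,\pm e_i)$. In this basis the diagonal elements of $\mathfrak u$ form $\mathfrak a=\operatorname{span}(a_i)$. Hence $\mathfrak u=\mathfrak a\oplus[a,\mathfrak u]$, and $\operatorname{ad}a$ is invertible on the second summand.

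Any matrix series $R$ with $\partial R+[V_a,R]=0$ is diagonal in this basis. Otherwise the top coefficient of its off-diagonal part would commute with $a$. In particular, two Baker functions differ by a diagonal right factor, so (3) does not depend on the choice of $M$.

Suppose (3) holds, and put

$$
\theta=\pi_+(MVM^{-1}),\qquad \rho=M^{-1}\theta M+M^{-1}dM=\sum\rho_i\,dx_i .
$$

Then $\rho-V$ takes values in $\mathcal L_-$, and (3) reads $\partial\rho_i+[V_a,\rho_i]=0$. So $\rho$ is diagonal, and $\rho\wedge\rho=0$. Therefore

$$
d\theta+\theta\wedge\theta=M\,d(\rho-V)\,M^{-1}.
$$

The left side takes values in $\mathcal L_+$ and the right side in $\mathcal L_-$, so both vanish. Since $P=\theta(\partial)$, Theorem 2 gives the claim.

Conversely, let $(A,F)$ solve the GSGE and put $P=\theta_{A,F}(\partial)$. Start with $M=g\exp(-2\lambda^{-1}\langle F\rangle)$. By (1) and $\gamma=0$,

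$$
M^{-1}(\partial+P)M=\partial+V_a+y\lambda^{-k}+O(\lambda^{-k-1}) \tag{4}
$$

holds with $k=1$ and some $y$.

Given (4), write uniquely $y=h+[a,z]$ with $h\in\mathfrak a$ and $z\in[a,\mathfrak u]$. Since $\sigma_1a=-a$, both $h\lambda^{-k}$ and $z\lambda^{-k-1}$ lie in $\mathcal L_-$. On a fixed box adapted to $\partial$, integrate $h$ to get $\phi$ with $\partial\phi=h$, taking $\phi=0$ when $h=0$. Replace $M$ by

$$
M\exp(-\phi\lambda^{-k}-z\lambda^{-k-1}).
$$

This changes $y$ to $y-\partial\phi-[a,z]=0$, so (4) now holds with $k+1$ in place of $k$.

The iteration converges coefficientwise to a Baker function. It changes neither $A$ nor the entries $f_{ij}$ with $i\ne j$. By §3, $\pi_+(MVM^{-1})$ is therefore the flat form $\theta_{A,F}$, and (3) follows. ∎
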